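# Adjusted empirical likelihood of arbitrary order, and the optimal coverage rate under r moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Chen (2010) showed, assuming 18 moments, that adjusted empirical likelihood has chi-square error $O(n^{-2})$ when the level of adjustment is half the Bartlett factor. We construct positive, data-driven levels for which the same statistic has error $O(n^{-k})$, for any prescribed $k$, given slightly more than $2k+2$ moments and a Cramér condition. If very large observations are also discarded, $r>2$ moments give error $O(n^{-(r-2)+\varepsilon})$. This is twice the exponent of the Edgeworth expansion under $r$ moments. We prove that both exponents are optimal. With 18 moments they are 8 and 16, in place of 2.

## 1. Setting and previous results

Let $X_1,\dots,X_n$ be i.i.d., and let $g_i=g(X_i;\theta_0)\in\mathbb R^q$ be an estimating function evaluated at the true parameter. Its law $P$ has mean zero and nonsingular covariance $\Sigma$.

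The adjusted empirical likelihood (AEL) of Chen, Variyath and Abraham [6] adds the pseudo-observation $-a\bar g$ to the sample. By Lagrange duality its log-likelihood ratio is
$$R_n(a)=2\sup_\lambda\Big\{\sum_{i=1}^n\log(1+\lambda\cdot g_i)+\log(1-a\lambda\cdot\bar g)\Big\},\tag{1}$$
where $\log u=-\infty$ for $u\le0$. It is always finite when $a>0$, and $R_n(0)$ is Owen's empirical likelihood ratio [17]. We use (1) as the definition for every real $a$.

Write $F_q$ and $f_q$ for the $\chi^2_q$ distribution function and density, and put
$$\mathcal E(T)=\sup_x|\Pr(T\le x)-F_q(x)|.$$
This bounds the coverage error at every nominal level.

With $Y=\Sigma^{-1/2}g_1$, the Bartlett factor is
$$b=\tfrac1q\big(\tfrac12E|Y|^4-\tfrac13\|EY^{\otimes3}\|^2\big).$$
DiCiccio, Hall and Romano [8] proved that empirical likelihood is Bartlett correctable. We use only the following case of their expansion: if $P$ has a compactly supported density, then
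$$\Pr(R_n(0)\le x)=F_q(x)-n^{-1}b\,xf_q(x)+o(n^{-1}).\tag{2}$$

Theorem 1 of Liu and Chen [14] assumes $E|g_1|^{18}<\infty$ and Cramér's condition, and takes $a=b/2+O_p(n^{-1/2})$. It states that $R_n(a)$ is within $O_p(n^{-3/2})$ of a polynomial statistic whose chi-square error is $O(n^{-2})$.

The order $n^{-2}$ is also attained for over-identified models [7], by extended empirical likelihood [18], and by adjusted power divergences [15]. One-sided intervals are treated in [5]. To my knowledge, no better rate has been proved for AEL.

Outside empirical likelihood, it is classical that repeated Edgeworth inversion or bootstrap iteration raises the order of accuracy when enough moments exist [1, 9, 12, 13]. Our recursion uses that principle. When only $r$ moments exist, the benchmark rate is $n^{-(r-2)/2}$. This is the accuracy of the Edgeworth expansion of the Studentized mean [3, 10] and the order of the one-sided coverage bounds of Hall and Jing [11].

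## 2. Results

**Condition $(C_L)$.** There are $c>0$ and a compactly supported probability measure $\nu$ with nonsingular covariance such that $P\ge c\nu$ and
$$\limsup_{|u|\to\infty}\Big|\int e^{iu\cdot v}\,d\nu\Big|<1 .$$
Here $v=(v_1,\dots,v_d)$ is a basis, in $L^2(\nu)$, of the polynomials of degree at most $L$ with $\nu$-mean zero.

If $P$ has a nonzero absolutely continuous part, then $(C_L)$ holds for every $L$, by van der Corput's lemma for polynomial phases.

Liu and Chen state Cramér's condition for $g$ alone. Their proof, however, applies [4] to the sample means of all monomials of degree at most three, which requires a joint condition of the above kind. Corollary 3 removes smoothness assumptions altogether, at the price of randomization.

**The level of adjustment.** Put
$$w_i=\Big(\sum_jg_jg_j^T\Big)^{-1/2}g_i,\qquad t=\sum_iw_i,\qquad m_l=\sum_iw_i^{\otimes l},\qquad \omega=\sum_i|w_i|^4,$$
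and let $\hat b=\frac nq\big(\frac12\omega-\frac13\|m_3\|^2\big)$.

The $n\times q$ matrix with rows $w_i$ has orthonormal columns. Hence $q^2/n\le\omega\le q$, and Bessel's inequality gives $\|m_3\|^2\le\omega$. Therefore
$$0<\frac{n\omega}{6q}\le\hat b\le\frac n2.\tag{3}$$
The same argument in $L^2(P)$, with the orthonormal system $1,Y_1,\dots,Y_q$, gives $b\ge(q+2)/6$. This settles the sign of $b$, which [14] left open for $q>1$.

Section 5 defines polynomials $A_j(t,m_3,m_4,\dots,1/n)$, $j\geq2$, by an explicit recursion. They depend only on $q$ and $j$, and $nA_2=\hat b/2$. For $J\ge2$ set
$$\hat a_J=\min\Big\{\hat b,\ \max\Big\{\hat b/4,\ n\sum_{j=2}^JA_j\Big\}\Big\}.\tag{4}$$
If $\sum g_jg_j^T$ is singular, set $\hat a_J=1/2$. Thus $0<\hat a_J\le n/2$ always, and one pseudo-observation suffices in every dimension. To test a value $\theta$, compute everything from the $g(X_i;\theta)$. No population quantity is needed.

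**Theorem 1 (arbitrary order).** Suppose that $E|g_1|^r<\infty$ for a real $r>2$ and that $(C_L)$ holds. For every integer $k\ge2$ and every $0<\kappa<\min(r-2,L)/2$,
$$\mathcal E\big(R_n(\hat a_{2k-2})\big)=O(n^{-k}+n^{-\kappa}).$$
In particular, the error is $O(n^{-k})$ if $r>2k+2$ and $L>2k$.

For $k=2$ the level is $\hat b/2$. So the Liu–Chen rate holds for the actual statistic, with an estimated level, under $6+\varepsilon$ moments.

**Theorem 2 (doubling the exponent).** Under the same assumptions, let $0<\kappa<\min(r-2,L/2)$ and
$$\tau=n^{(\kappa+1)/(2r-2)},\qquad J\ge\max\Big\{2,\frac{2\kappa(r-1)}{r-2-\kappa}\Big\}.$$
Discard the $g_i$ with $|g_i|>\tau$. Let $R_n^\circ$ be the statistic (1) with level (4), both computed from the retained sample. Set $R_n^\circ=\infty$ if fewer than $n/2$ observations remain. Then
$$\mathcal E(R_n^\circ)=O(n^{-\kappa}).$$

**Corollary 3 (no smoothness).** First replace each $g_i$, independently with probability $1/\log n$, by an independent uniform draw from the unit ball. Then Theorems 1 and 2 hold with $L=\infty$ for every mean-zero law with nonsingular covariance and finite $r$th moment, including lattice laws.

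The replacement changes $\sqrt n\,\bar g$ only by $o_p(1)$. Under the hypotheses of [14] exactly as stated, it yields errors $O(n^{-8+\varepsilon})$ without trimming and $O(n^{-16+\varepsilon})$ with trimming.

Let $\mathcal D_r$ be the set of mean-zero probability densities on $\mathbb R^q$ with finite $r$th moment. All of them satisfy $(C_L)$ for every $L$.

**Theorem 4 (optimality).** Let $r>2$, and let $c_n>0$ tend to zero.

(a) For any data-driven levels $0\le a_n\le n/2$, there is $f\in\mathcal D_r$ under which $\mathcal E(R_n(a_n))>c_nn^{-(r-2)/2}$ for infinitely many $n$.

(b) Let $T_n$ be any statistics, possibly randomized, such that $T_n-n\bar g^T\Sigma^{-1}\bar g\to0$ in probability under every $f\in\mathcal D_r$. For each $x>0$ there is $f\in\mathcal D_r$ such that, for infinitely many $n$,
$$|\Pr{}_f(T_n\le x)-F_q(x)|>c_nn^{-(r-2)}.$$

Thus no procedure that is first-order equivalent to empirical likelihood has a better exponent than Theorem 2, however it is calibrated.

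The reason for the doubling is that trimming biases the mean slightly. Our levels make the test locally unbiased to high order, so this bias affects coverage only through its square.

The results are asymptotic, and the upper and lower bounds differ by a factor $n^\varepsilon$. The profiled statistic in Theorem 2 of [14] is not treated.

## 3. Formal expansions

Let $\xi,\xi_1,\dots,\xi_n$ be i.i.d. with $E\xi=0$, $nE\xi\xi^T=I$ and $|\xi|\le\eta$. Then
$$1/n\le\eta^2,\qquad nE|\xi|^l\le q\eta^{l-2}\quad(l\ge2).\tag{5}$$
For $l\ge3$ put
$$S=\sum\xi_i,\quad D=\sum\xi_i\xi_i^T-I,\quad M_l=\sum\xi_i^{\otimes l},\quad\mu_l=nE\xi^{\otimes l},\quad\zeta=1/n.$$

We also treat these quantities as formal variables, writing $s$ for $S$, with the following *weights*.

| variable | $s,\ t$ | $D$ | $M_l,\ m_l,\ \mu_l$ | $\zeta$ |
|---|---|---|---|---|
| weight | $0$ | $1$ | $l-2$ | $2$ |

A *series* is a formal sum $\Pi=\sum_{j\ge0}\Pi_j$, where $\Pi_j$ is a polynomial that is homogeneous of weight $j$. Write $\Pi_{<N}=\sum_{j<N}\Pi_j$. Let $\phi$ be the standard normal density on $\mathbb R^q$.

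### 3.1 Formal expectation given $S$

Let $V_1,\dots,V_p$ be entries of $D,M_3,M_4,\dots$, of degrees $l_1,\dots,l_p$ in the $\xi_i$. Let $\varphi(u)=Ee^{iu\cdot\xi}$. The moment–cumulant formula gives
$$E[V_1\cdots V_p\,e^{iu\cdot S}]=\varphi(u)^n\sum_{\pi}\prod_{B\in\pi}c_B(u).\tag{6}$$
Here $\pi$ runs over the partitions of $\{1,\dots,p\}$. The factor $c_B$ is $n$ times the joint cumulant of the corresponding monomials of $\xi$ under the complex weight $e^{iu\cdot\xi}/\varphi(u)$. When $B$ is a single entry of $D$, the matching entry of $I$ is subtracted.

Since $E\xi\xi^T=\zeta I$ and $E\xi^{\otimes l}=\zeta\mu_l$, multiplying an ordinary cumulant of total degree $l$ by $n$ gives a polynomial of weight $l-2$ in $(\mu,\zeta)$. So the Taylor term of degree $j$ in $c_B(u)$ has weight $l_B-2+j$, where $l_B=\sum_{i\in B}l_i$. Likewise, $n\log\varphi(u)$ equals $-u\cdot u/2$ plus terms of positive weight.

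Hence (6) is formally $e^{-u\cdot u/2}$ times a series in $(u,\mu,\zeta)$, where $u$ has weight zero. Define $\langle V_1\cdots V_p\rangle$ as the series in $(s,\mu,\zeta)$ whose product with $\phi(s)$ has this Fourier transform. Extend $\langle\cdot\rangle$ linearly over polynomials in $s$ and $\zeta$.

**Lemma 5.**

1. The map $\langle\cdot\rangle$ does not lower weights, so it extends to series. It commutes with the orthogonal group $O(q)$.
2. If $\Pi(s,M,\zeta)$ is homogeneous and free of $D$, then $\langle\Pi\rangle$ equals $\Pi(s,\mu,\zeta)$ plus terms of higher weight.
3. $\int\langle1\rangle\phi=1$ and $\int s\langle1\rangle\phi=0$.
4. For a polynomial $\Pi$, an integer $N$, sufficiently small $\eta$, and real $|u|\le\eta^{-1/3}$,
$$\Big|E[\Pi e^{iu\cdot S}]-\int e^{iu\cdot s}\langle\Pi\rangle_{<N}\,\phi\,ds\Big|\le C\eta^N(1+|u|)^C,$$
where $C$ depends only on $\Pi,N,q$.

*Proof.* A block with at least two elements has weight at least $l_B-2\ge\sum_{i\in B}(l_i-1)$. This is at least the total weight of its elements, and is strictly larger if none comes from $D$. A singleton from $D$ has weight at least one. A singleton from $M_l$ gives the matching entry of $\mu_l$ plus higher weights. The construction is coordinate-free. This proves parts 1 and 2. Part 3 follows from the value and gradient of $\varphi^n$ at zero.

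For part 4, take complex $u$ with $|u|\le c/\eta$, where $c$ is small. By (5),
$$|\varphi-1|\le\tfrac12,\qquad n|\log\varphi|\le C\eta^{-2},\qquad|c_B|\le C\eta^{l_B-2}.$$
By Cauchy's estimates, for $|u|\le2\eta^{-1/3}$ the terms of weight at least $j$ in $c_B$ or $n\log\varphi$ sum to $O(\eta^j(1+|u|)^{j+2})$. In particular $n\log\varphi+u\cdot u/2$ is bounded, so its exponential can be expanded by Taylor's theorem.

Multiplying out (6) proves the bound when $\Pi$ is free of $s$, for all such complex $u$ with $|\operatorname{Im}u|\le1$. Factors of $s$ are obtained by differentiating in $u$ and using Cauchy's estimate again. ∎

### 3.2 The formal law of the statistic

Call a polynomial $A(t,m_3,\dots,\zeta)$ *admissible* if it is $O(q)$-invariant and all its terms have weight at least two. We allow $A=0$. Substituting
$$t=(I+D)^{-1/2}s,\qquad m_l=\big((I+D)^{-1/2}\big)^{\otimes l}M_l$$
turns $A$ into a series. For observations $\xi_i$ and level $a=nA$, the objective in (1) is
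$$\ell(z)=z\cdot s-\tfrac12z^T(I+D)z+\sum_{l\ge3}\frac{(-1)^{l-1}}{l}M_l[z^{\otimes l}]+\log(1-Az\cdot s).$$

The equation $\nabla\ell=0$ has the form $z=s+(\text{terms of positive weight})$. It therefore has a unique series solution $\hat z$, found one weight at a time, and $\hat z=0$ at $s=0$. Thus
$$2\ell(\hat z)=|s|^2+\Delta,$$
where $\Delta$ has positive weight and vanishes to second order at $s=0$. Put
$$\Gamma=\int_0^1(1-y)(\nabla_s^2\Delta)(ys)\,dy,\qquad\Lambda=(I+\Gamma)^{1/2}s-s.$$
Then $|s+\Lambda|^2=|s|^2+\Delta$. The series $\Lambda$ has positive weight and vanishes at $s=0$.

For $h(s)=1$ and for $h(s)=s$ define
$$\rho^h=\sum_\beta\frac{(-\partial_s)^\beta}{\beta!}\big[\phi\,h\,\langle\Lambda^\beta\rangle\big],\qquad G^h(x)=\int_{|s|^2\le x}\rho^h\,ds,\tag{7}$$
where $\beta$ runs over multi-indices. Proposition 7 will show that $G^h(x)$ is the expansion of $E[h(S)1\{R_n(nA)\le x\}]$. Clearly $G^1_0=F_q$ and $G^s_0=0$.

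Let $\overline\Pi(x)$ denote the average of $\Pi$ over the sphere $|s|^2=x$. The divergence theorem gives
$$\int_{|s|^2\le x}\operatorname{div}(\phi V)\,ds=2f_q(x)\,\overline{s\cdot V}(x).\tag{8}$$

**Lemma 6.** For $j\ge1$ there are polynomials $C_j$ and $B_j$, of weight $j$ in $(\mu,\zeta)$, such that
$$G^1_j=xf_q(x)\,C_j(x;\mu,\zeta),\qquad G^s_j=x^2f_q(x)\,B_j(x;\mu,\zeta).$$
The scalar $C_j$ is $O(q)$-invariant and vanishes for odd $j$. The vector $B_j$ is equivariant and vanishes for even $j$.

If an admissible $A'$, homogeneous of weight $j$, is added to $A$, then $G^h_{<j}$ is unchanged and $G_j^h$ changes by
$$2xf_q(x)\,\overline{h(s)A'(s,\mu,\zeta)}(x).\tag{9}$$

*Proof.* Write $\rho_j^h=p\phi$ with $p$ a polynomial, so that $G^h_j(x)=\int_0^x\bar pf_q$. The identity
$$(y^{l+1}f_q)'=\big((l+q/2)y^l-y^{l+1}/2\big)f_q$$
shows that $G_j^h=cF_q+xf_q\,\tilde p$ for a polynomial $\tilde p$. Letting $x\to\infty$ gives $c=\int p\phi$, which is zero by Lemma 5(3).

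If $h=s$, then $h\langle\Lambda^\beta\rangle$ vanishes to order $|\beta|+1$ at $s=0$, so $p(0)=0$. Hence $G_j^s=O(x^{q/2+1})$ as $x\to0$, and $\tilde p(0)=0$.

Every step of the construction commutes with $O(q)$. The element $-I$ multiplies a polynomial of weight $j$ in $(\mu,\zeta)$ by $(-1)^j$, which gives the parity statements.

Finally, since $\hat z$ is stationary, adding $A'$ changes $\Delta$ by $-2|s|^2A'(s,M,\zeta)$ plus higher weights. So $\Lambda$ first changes in weight $j$, by a term $\Lambda'$ that is free of $D$ and satisfies $s\cdot\Lambda'=-|s|^2A'$. In weight $j$, only the terms of (7) with $|\beta|=1$ change. Lemma 5(2) and (8) give (9). ∎

## 4. Validity of the expansion

**Proposition 7.** Fix $\nu$ and $L$ as in $(C_L)$, an admissible $A$, and constants $K\ge1$, $0<\delta\le\frac12$, $N\ge L/\delta$ and $0<\kappa<L/2$. Let $Q$ be any mean-zero law such that

- its covariance satisfies $K^{-1}I\le\Sigma_Q\le KI$;
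- it is supported in $\{|y|\le Kn^{1/2-\delta}\}$;
- $Q\ge\nu/(K\log n)$.

Let the $g_i$ have law $Q$, and put $\xi_i=(n\Sigma_Q)^{-1/2}g_i$. Then, for $h=1$ and $h=s$, uniformly in $Q$ and $x\geq0$,
$$E\big[h(S)1\{R_n(nA)\le x\}\big]=G^h_{<N}(x)+O(n^{-\kappa}).$$

*Proof.* We have $|\xi_i|\le\eta:=Cn^{-\delta}$. We write $\tilde O$ for bounds up to a power of $\log n$. An event is *typical* if its complement has probability $O(n^{-c})$ for every $c$. Every variable whose expectation we take is bounded by a power of $n$, so atypical events can be ignored.

Replacing $g_i$ by $\xi_i$ changes the $w_i$ by a common orthogonal matrix. It therefore changes neither $A$ nor $R_n(nA)$.

*Step 1: polynomial approximation.* By (5) and Bernstein's inequality, typically
$$|S|\le\log n,\qquad\|D\|\le\eta\log n,\qquad\sum_i|\xi_i|^l\le2q\eta^{l-2}\ \text{ for all }l\ge2.\tag{10}$$
On this event, the series for $\ell$ converges to the true objective on $|z|\le3\log n$. There its terms of weight at least $N$ sum to $\tilde O(\eta^N)$, as do their gradients, and $\nabla^2\ell=-I+o(1)$. Hence $\nabla\ell(\hat z_{<N})=\tilde O(\eta^N)$.

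The true objective is concave, so its global maximizer is within $\tilde O(\eta^N)$ of $\hat z_{<N}$. With $W=S+\Lambda_{<N}$ we obtain $R_n(nA)=|W|^2+\tilde O(\eta^N)$. Therefore, typically,
$$\sqrt{R_n(nA)}=|W|+\tilde O(n^{-L/2}).\tag{11}$$

*Step 2: smoothing.* Write $Q=p\nu+(1-p)\nu'$ with $p=1/(K\log n)$, and generate the sample from this mixture. Let $\mathcal F$ be generated by the mixture labels and the observations drawn from $\nu'$. Let $n_0$ be the number drawn from $\nu$. Put $U=n_0^{-1/2}\sum v(g_i)$, the sum being over those $n_0$ observations. Typically $n_0\ge pn/2$ and $|U|\le\log n$.

For $l\le L$ we have, almost surely,
$$\sum_i\xi_i^{\otimes l}=E\Big[\sum_i\xi_i^{\otimes l}\,\Big|\,\mathcal F\Big]+H_lU,$$
where $H_l$ is an $\mathcal F$-measurable linear map of norm $O(n^{-(l-1)/2})$. Moreover $H_1=(n_0/n)^{1/2}\Sigma_Q^{-1/2}H$ for a fixed matrix $H$ of rank $q$. So $H_1$ typically has a right inverse $H_1^+$ of norm $\tilde O(1)$.

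For each of the finitely many $l>L$ occurring in $W$, Hoeffding's inequality shows that $\sum\xi_i^{\otimes l}$ is typically within $\tilde O(n^{-L/2})$ of its conditional mean.

Replace these higher power sums by their conditional means, and replace $U$ by a variable $y\in\mathbb R^d$. This turns $S$ and $W$ into polynomials $S(y)$ and $W(y)$ of bounded degree. By (10) and $n^{-1/2}\le\eta$, there is a typical event $\Omega\in\mathcal F$ on which $n_0\ge pn/2$, $S(0)=\tilde O(1)$, and every coefficient of $W(y)-S(y)$ is $\tilde O(\eta)$.

Let $U'=U+n^{-L/2}Z$, where $Z$ is an independent standard normal vector. The Cramér condition on $\nu$ implies
$$|E[e^{iu\cdot U}\mid\mathcal F]|\le e^{-c\min(|u|^2,n_0)}.$$
On $\Omega$, the derivatives of order $j$ of the conditional density of $U'$ are therefore bounded by
$$\int|u|^je^{-c\min(|u|^2,n_0)}e^{-n^{-L}|u|^2/2}\,du=O(1).$$

Take a smooth cutoff $0\le\chi\le1$ with bounded derivatives, equal to 1 on $|y|\le2\log n$ and to 0 on $|y|\ge3\log n$. Put
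$$W'=W(U'),\qquad h'=1_\Omega\,\chi(U')\,h(S(U')),\qquad\Phi(u)=E[h'e^{iu\cdot W'}].$$
Typically,
$$W'=W+\tilde O(n^{-L/2}),\qquad h'=h(S)+\tilde O(n^{-L/2}).\tag{12}$$

Given $\mathcal F$, write the expectation defining $\Phi$ as an integral over $y$. Differentiate the phase $u\cdot W(y)$ along the vector $H_1^+u/|u|$. On the support of $\chi$, the first derivative is $|u|(1+\tilde O(\eta))$ and the higher derivatives are $|u|\tilde O(\eta)$. Integrating by parts $j$ times gives
$$\Phi(u)=\tilde O(|u|^{-j})\quad\text{for every fixed }j\text{ and all }u\neq0.\tag{13}$$

*Step 3: inversion.* Fix a small $\gamma>0$. For $|u|\le n^\gamma$, (12) gives
$$\Phi(u)=E\big[h(S)e^{iu\cdot S}e^{iu\cdot\Lambda_{<N}}\big]+\tilde O(n^{\gamma-L/2}).$$
Expand the last exponential to degree $N-1$. By (10), the remainder contributes $\tilde O((n^\gamma\eta)^N)$. Applying Lemma 5(4) to each remaining term and comparing with (7), we get
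$$\Phi(u)=\int e^{iu\cdot s}\rho^h_{<N}\,ds+O(n^{C\gamma-L/2}),$$
with $C$ independent of $\gamma$.

Over $|u|>n^\gamma$, the absolute values of both transforms have integral $O(n^{-c})$ for every $c$, by (13) and Gaussian decay. By Fourier inversion, the measure $E[h';W'\in\cdot]$ has a density uniformly within $O(n^{(C+q)\gamma-L/2})$ of $\rho^h_{<N}$.

This measure is supported in a ball of radius $\tilde O(1)$, and $|\rho^h_{<N}|\le C(1+|s|)^C\phi(s)$. For sufficiently small $\gamma$, the two measures therefore differ by $O(n^{-\kappa'})$ in total variation, for some $\kappa'\in(\kappa,L/2)$.

The case $h=1$ shows that $|W'|$ lies in any given interval of length $\tilde O(n^{-L/2})$ with probability $O(n^{-\kappa'})$. By (11) and (12), replacing $h'1\{|W'|^2\le x\}$ by $h(S)1\{R_n(nA)\le x\}$ changes the expectation by $\tilde O(n^{-\kappa'})$. ∎

## 5. Construction of the level

**Lemma 8.** For $A=0$ we have $C_1=B_1=B_2=0$ and
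$$C_2=-\frac1q\Big(\frac12\sum_{i,j}(\mu_4)_{iijj}-\frac13\|\mu_3\|^2\Big).$$

*Proof.* Parity gives $C_1=B_2=0$.

For $B_1$, put $\sigma_i=\sum_j(\mu_3)_{ijj}$. From (6),
$$\langle1\rangle_1=\tfrac16\big(\mu_3[s^{\otimes3}]-3\sigma\cdot s\big),\qquad\langle D\rangle_1=\mu_3[s,\cdot,\cdot].$$
Also $2s\cdot\Lambda_1=\Delta_1=-s^TDs+\frac23M_3[s^{\otimes3}]$, so $\langle\Delta_1\rangle_1=-\frac13\mu_3[s^{\otimes3}]$. The spherical averages satisfy
$$f_q\,\overline{s\,\mu_3[s^{\otimes3}]}=3\sigma f_{q+4},\qquad f_q\,\overline{s\,(\sigma\cdot s)}=\sigma f_{q+2}.$$
By (7) and (8),
$$G_1^s=\tfrac12\sigma(F_{q+4}-F_{q+2})+\sigma f_{q+4}=0.$$

For $C_2$, apply Proposition 7 with $\delta=1/2$ and $\kappa>1$ to a compactly supported density with mean zero and identity covariance. Comparison with (2) proves the formula at the moments of every such density.

The third and fourth moments of these densities fill a set with nonempty interior. To see this, multiply the uniform density on $[-\sqrt3,\sqrt3]^q$ by $1+p$, where $p$ is any small polynomial of degree at most four orthogonal to those of degree at most two. Both sides of the formula are polynomials, homogeneous of weight two, so they agree identically. ∎

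**The recursion.** For $j\ge2$, compute $C_j$ and $B_j$ from (7) with $A=A_2+\dots+A_{j-1}$, and define
$$A_j(t,m,\zeta)=-\tfrac12C_j(|t|^2;m,\zeta)-\tfrac q2\,t\cdot B_j(|t|^2;m,\zeta).\tag{14}$$
This is admissible and homogeneous of weight $j$. By Lemma 8, $nA_2=\hat b/2$.

We have $\overline{A_j}=-C_j/2$ and $\overline{sA_j}=-xB_j/2$. By (9), adding $A_j$ cancels both terms of weight $j$ and leaves the lower weights unchanged. The terms of weight one vanish by Lemma 8. Hence, for $A=A_2+\dots+A_J$,
$$G^1_j=0\quad\text{and}\quad G^s_j=0\qquad(1\le j\le J).\tag{15}$$

**The bounds in (4) are typically inactive.** We have
$$1/n\le\omega,\qquad\|m_3\|\le\omega^{1/2},\qquad\|m_l\|\le\sum_i|w_i|^l\le\omega^{l/4}\quad(l\ge4).$$
So when $\omega\le1$, every monomial in $(m,1/n)$ of weight at least three has absolute value at most $\omega^{5/4}$. On the other hand, $A_2\ge\omega/(12q)$ by (3).

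On the event (10), $\omega=O(\eta^2)$ and $t=\tilde O(1)$. Hence $\sum_{j=3}^JA_j=o(A_2)$, and $\hat a_J=nA$ for large $n$. Proposition 7 therefore applies to $R_n(\hat a_J)$.

This is where $B_1=0$ matters. A correction of weight one would dominate $A_2$ and would take both signs, so the level could not stay positive.

## 6. Proofs of Theorems 1 and 2 and Corollary 3

Let $\tau=n^{1/2-\delta}$ with $0<\delta<1/2$. Let $P_\tau$ be $P$ conditioned on $|y|\le\tau$, and put $\epsilon_n=\sqrt n\,\tau^{1-r}$. The choices of $\delta$ below ensure that $\epsilon_n\to0$.

**Recentering.** The mean of $P_\tau$ is $O(\tau^{1-r})=o(1/\tau)$, and its second moment matrix tends to $\Sigma$. On the ball $|\lambda|\le1/(2\tau)$, the function
$$\lambda\mapsto\int\log(1+\lambda\cdot y)\,dP_\tau$$
has Hessian at most $-cI$. Its gradient at zero is the mean of $P_\tau$. It therefore has a critical point $\lambda=O(\tau^{1-r})$.

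Put $dQ=dP_\tau/(1+\lambda\cdot y)$. The critical point equation says that $\int y\,dQ=0$, and it follows that $Q$ has mass one. Since $dQ/dP_\tau\to1$ uniformly, $Q$ has bounded $r$th moment. It also satisfies the hypotheses of Proposition 7, with a fixed $K$, at every sample size $n'\in[n/2,n]$.

For a sample of size $n'$, the likelihood ratio of $P_\tau$ to $Q$ is $\prod(1+\lambda\cdot g_i)$, which is Mykland's dual likelihood [16]. The terms in the expansion of this product are orthogonal in $L^2(Q^{\otimes n'})$. With $\varsigma=\lambda^T\Sigma_Q\lambda$, this gives
$$E_Q\Big[\prod(1+\lambda\cdot g_i)-1-\lambda\cdot\sum g_i\Big]^2=(1+\varsigma)^{n'}-1-n'\varsigma=O(\epsilon_n^4).$$
Hence, uniformly over events $\mathcal A$,
$$\Pr{}_{P_\tau}(\mathcal A)=\Pr{}_Q(\mathcal A)+O\big(\epsilon_n\,|E_Q[S1_{\mathcal A}]|\big)+O(\epsilon_n^2).\tag{16}$$

**Proof of Theorem 1.** Take $\delta=((r-2)/2-\kappa)/r$. Then $n\Pr(|g_1|>\tau)=O(n^{-\kappa})$ and $\epsilon_n\le n^{-\kappa}$. Since $E_Q|S|^2=q$, (16) shows that it suffices to prove the theorem under $Q$.

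Under $Q$, the moment bound and $\tau\le\sqrt n$ give
$$\|\mu_l\|\le Cn^{1-l/2}\int|y|^l\,dQ\le Cn^{-\min(l-2,\,r-2)/2}.$$
So every monomial of weight $j$ in $(\mu,\zeta)$ is $O(n^{-\min(j,r-2)/2})$.

By (15) with $J=2k-2$, and by parity, $G^1_j=0$ for $1\le j\le2k-1$. By Lemma 6, each later term is $O(n^{-k}+n^{-(r-2)/2})$ uniformly in $x$. Proposition 7 finishes the proof. ∎

**Proof of Theorem 2.** Here $\delta=(r-2-\kappa)/(2r-2)$, so $\epsilon_n^2=n^{-\kappa}$ and $J\delta\ge\kappa$.

Condition on the set of retained indices. Its size $n'$ is at least $n/2$ except with exponentially small probability, and the retained observations are i.i.d. with law $P_\tau$.

By (5), the terms of $G^h$ of weight greater than $J$ are $O(n^{-J\delta})=O(n^{-\kappa})$. Let $\mathcal A=\{R_{n'}(\hat a_J)\le x\}$. Proposition 7 and (15) give
$$\Pr{}_Q(\mathcal A)=F_q(x)+O(n^{-\kappa}),\qquad E_Q[S1_{\mathcal A}]=O(n^{-\kappa}),$$
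uniformly in $x$ and $n'$. Now apply (16). ∎

The statistic $R_n^\circ$ belongs to the class in Theorem 4(b). Indeed, it equals $|S|^2+o_p(1)$ by (10), (11) and (16). Also $n'/n\to1$ in probability, $\Sigma_Q\to\Sigma$, and the sum of the discarded observations has mean $O(\sqrt n\,\epsilon_n)$ and variance $o(n)$.

**Proof of Corollary 3.** The modified observations have law $(1-p)P+p\nu$, where $p=1/\log n$ and $\nu$ is uniform on the unit ball. This law has mean zero, bounded $r$th moment and covariance tending to $\Sigma$. It dominates $\nu/\log n$, and $\nu$ satisfies the Cramér condition for every $L$. These are the only properties of $P$ used in this section. ∎

## 7. Proof of Theorem 4

We contaminate by rare distant observations, in the spirit of Bahadur and Savage [2]. Baire's theorem then produces a single bad law.

The space $\mathcal D_r$ is complete in the metric $\int(1+|y|^r)|f-f'|$. For fixed $n$, the probability of any event is continuous in $f$.

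We prove (a) with the error evaluated at $x=1/5$, and (b) at the given $x$. Suppose the assertion fails. Then $\mathcal D_r$ is the union over $N$ of the closed sets on which the error is at most the stated threshold for all $n\ge N$. By Baire's theorem, one of these sets contains a ball $\mathcal B$, with centre $f$ say.

Let $k_n^\pm$ be the uniform densities on the unit balls centred at $\pm K\sqrt n\,e_1$, where $K\ge1$ is a large constant. In each part we construct $f_u\in\mathcal D_r$ within distance $C_Kun^{r/2-1}$ of $f$. We take $u=\varepsilon n^{1-r/2}$, with $\varepsilon>0$ fixed after $K$ and so small that $f_u,f_{2u}\in\mathcal B$.

Under $f_u$, each observation comes from $k_n^\pm$ with probability $u/n$. We call such an observation an outlier. There is no outlier with probability $1-u+O(u^2)$, and exactly one with probability $u+O(u^2)$.

**(a)** Let
$$f_u=(1-u/n)f+(u/n)(k_n^++k_n^-)/2,\qquad p(u)=\Pr{}_{f_u}\big(R_n(a_n)\le\tfrac15\big),$$
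and put $F=F_q(1/5)$.

Given exactly one outlier, take $\lambda=\pm e_1/(2K\sqrt n)$ in (1), with the sign of the outlier. The outlier contributes $\log\frac32+o(1)$.

For the other observations, $\max|\lambda\cdot g_i|\to0$ in probability. Moreover $E(\sum\lambda\cdot g_i)^2=E\sum(\lambda\cdot g_i)^2=O(K^{-2})$. So they contribute $O_p(1/K)$.

Since $0\le a_n\le n/2$, the pseudo-observation contributes at least $\log\frac34-O_p(1/K)$.

Now $2\log\frac98>\frac15$. Hence, for large $K$ and $n$, the conditional probability of $\{R_n(a_n)\le1/5\}$ is at most $F/2$. As $p(0)\to F$,
$$p(0)-p(u)\ge u\big(p(0)-F/2\big)-O(u^2)\ge uF/4$$
for large $n$. But $f,f_u\in\mathcal B$, so the left side is at most $2c_nn^{1-r/2}=o(u)$. This is a contradiction.

**(b)** Choose a bounded function $\psi$ with $\int\psi f=0$ and $\int y\psi f=e_1$. An affine function restricted to a large ball will do. Put $\vartheta=Ku/(1-u/n)$ and
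$$f_u=(1-u/n)\big(1-\vartheta\psi/\sqrt n\big)f+(u/n)k_n^+.$$
For large $n$ this is a mean-zero density. Let $p(u)=\Pr_{f_u}(T_n>x)$.

By orthogonality, in $L^2(f^{\otimes n})$,
$$\prod_i\big(1-\vartheta\psi(g_i)/\sqrt n\big)=1-\vartheta\Psi_1+\vartheta^2\Psi_2+O(\vartheta^3),$$
where $\Psi_1=n^{-1/2}\sum\psi(g_i)$ and $\Psi_2=n^{-1}\sum_{i<j}\psi(g_i)\psi(g_j)$.

This expands the probability of $\{T_n>x\}$ given no outlier. Given one outlier, the same expansion shows that the probability is $p_1+O(\vartheta)$, where $p_1$ does not depend on $u$. Therefore
$$p(u)=p(0)+\alpha_nu+d_nK^2u^2+O(Ku^2+K^3u^3),\qquad d_n=E_f[\Psi_21\{T_n>x\}].$$
Here $\alpha_n$ does not depend on $u$, and the implied constant does not depend on $K$ as long as $Ku\le1/2$.

By the central limit theorem,
$$(\sqrt n\,\Sigma^{-1/2}\bar g,\ \Psi_1)\Rightarrow(Z,\ z_0\cdot Z+Z'),$$
where $Z$ is standard normal, $z_0=\Sigma^{-1/2}e_1$, and $Z'$ is centred normal and independent of $Z$. Also $\Psi_2=\frac12\big(\Psi_1^2-n^{-1}\sum\psi(g_i)^2\big)$ is bounded in $L^2$. The assumption on $T_n$ now gives
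$$d_n\to\tfrac12|z_0|^2\,E\big[(|Z|^2/q-1)\,1\{|Z|^2>x\}\big]>0.$$

So for a large fixed $K$ and all large $n$,
$$p(2u)-2p(u)+p(0)\ge u^2=\varepsilon^2n^{2-r}.$$
But $f,f_u,f_{2u}\in\mathcal B$, so the left side is at most $4c_nn^{2-r}$. This contradiction completes the proof. ∎
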